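\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sss}{S^2\times S^2}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\cptwo}{\mathbb CP^2}
\newcommand{\cptwobar}{\overline{\mathbb CP}{}^2}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Diff}{Diff}

\title[Knotted surfaces and internal stabilization]{A short proof that knotted surfaces can survive many internal stabilizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
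An internal stabilization of a surface in a $4$-manifold is its sum with a small unknotted torus. A theorem of Auckly says that, once a closed, simply-connected, stably smoothable $4$-manifold has been summed with suitably many copies of $\sss$, every homologically essential surface has subtly knotted copies that survive any prescribed number of internal stabilizations. We give a short proof. The copies come from conjugates of one reflection, and they are told apart by one inequality that holds for every self-intersection. The proof also covers surfaces of negative square in manifolds of odd signature, which the original argument does not reach.
\end{abstract}

\maketitle

\section{Introduction}

We state the theorem, outline the proof, and then compare it with earlier work. The terminology is that of \cite{Auckly}.

\begin{definition}\label{d1}
A diffeomorphism $\alpha$ of a $4$-manifold $Z$ is \emph{pseudoisotopic to the identity} if some diffeomorphism of $I\times Z$ is the identity on one end and $\alpha$ on the other. It is \emph{topologically isotopic to the identity} if a path of homeomorphisms joins it to the identity. It is \emph{$1$-stably isotopic to the identity} if it fixes a ball pointwise and its extension $\alpha\cs1$ to $Z\cs(\sss)$ is smoothly isotopic to the identity.
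\end{definition}

\begin{definition}
Two smooth embeddings $j,j':\Sigma\hookrightarrow Z$ are \emph{isotopic} if a smooth ambient isotopy carries one to the other. They are \emph{subtly knotted} if they are not isotopic, although $j'=\alpha\circ j$ for some $\alpha$ having all three properties of Definition~\ref{d1}.
\end{definition}

Write $j^{gT}$ for the $g$-fold \emph{internal stabilization} of $j$, its sum with $g$ copies of the unknotted pair $(S^4,T^2)$. The \emph{internal stabilization distance} $\delta(j,j')$ is the infimum of the $g$ for which $j^{gT}$ and $(j')^{gT}$ are isotopic.

\begin{theorem}\label{main}
Let $X$ be a closed, simply-connected, stably smoothable $4$-manifold. For some $N$ there is a smooth manifold $Z$, homeomorphic to $X\cs N(\sss)$, in which the following holds. Every smooth, homologically essential embedding $j_0:\Sigma\hookrightarrow Z$ of a closed oriented surface begins a sequence of smooth embeddings $j_0,j_1,j_2,\dots$ such that
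\[
j_p^{gT}\text{ and }j_q^{gT}\text{ are subtly knotted whenever }q<p\text{ and }0\le g\le p.
\]
Thus $\delta(j_p,j_q)>p$ for $q<p$, and the topological isotopy class of $j_0$ has infinite diameter.
\end{theorem}

The cases $g=0$ and $q=0$ together give \cite[Theorem 1.5]{Auckly}. Nothing is assumed about the complement or the self-intersection of the surface. We also recover the refinement noted after that theorem.

\begin{corollary}\label{smooth}
If $X$ is smooth, then $Z$ may be taken to be the smooth connected sum $X\cs N(\sss)$. For the K3 surface one may take $N=1$.
\end{corollary}

Here is the proof in outline. Take $Z=Y\cs(\sss)$ with $Y$ symplectic, and let $R$ be the reflection in the diagonal of $\sss$. The mapping torus of $R$ detects the canonical class of $Y$. Conjugating $R$ moves this class by an isometry, so there are conjugates $R_p$ whose classes have very large pairing with the given surface. We put $j_p=R_pR^{-1}\circ j_0$. An isotopy between $j_p^{gT}$ and $j_q^{gT}$ would bound the pairing by an adjunction inequality. To prove that inequality, we sum with a blown-up K3 surface to make the self-intersection zero, and then stretch a neck. The invariant survives the sum because the square of the Hopf map is stably essential.

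\subsection*{Prior results}
Baykur and Sunukjian \cite{BS} proved that homologous surfaces become isotopic after enough $1$-handles are attached. Juh\'asz and Zemke \cite{JZ} found lower bounds for surfaces in the $4$-ball, and Hayden, Kang and Mukherjee \cite{HKM} showed that one stabilization need not suffice for closed surfaces in a manifold with boundary.

The closest work is Auckly's \cite{Auckly}. He builds diffeomorphisms from an infinite family of logarithmic transforms in a nucleus, and computes their invariants with the formula for such transforms and the gluing theorem of \cite{BK}. He then puts the class of the surface in one of four normal forms and applies Baraglia's family adjunction inequality \cite{Bar}, which requires non-negative square. For negative squares he reverses orientation. This calls for two symplectic manifolds with nuclei whose stabilizations agree up to orientation. Finally, \cite{BS} is used to extract a pairwise distinct family.

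None of these steps occurs below. Our only gluing theorem is the connected sum formula for Bauer--Furuta invariants \cite{Bauer,Tomlin}, and we prove the adjunction inequality that we use.

\begin{remark}
Avoiding the change of orientation also closes a gap. Lemma~4.4 of \cite{Auckly} asks for symplectic manifolds $Y_\pm$ with $Z\cong Y_+\cs(\sss)$ and $-Z\cong Y_-\cs(\sss)$. A closed, simply-connected symplectic $4$-manifold has odd $b^+$, so $b^+(Z)$ and $b^-(Z)$ would both be even. Hence no such pair exists when $X$ has odd signature, for instance when $X=\cptwo$.
\end{remark}

Several ideas are borrowed. Commutators with reflections go back to Ruberman \cite{Rub}, and the argument for their stable triviality is that of \cite{AKMR,Auckly}. Lattice isometries act on the invariants of diffeomorphisms in \cite{BarMCG,Konno}. Non-equivariant Bauer--Furuta invariants of mapping tori were used by Kronheimer and Mrowka \cite{KM20}, and recently, in a pin-cobordism form, by Baraglia \cite{Bar26}. Lemma~\ref{inv}(3) is the analogue of a formula of \cite{BK}. Proposition~\ref{adj} is a version of Baraglia's inequality, and its neck estimate is from \cite{KM94}. The idea of treating negative squares with stable cohomotopy invariants and a K3 summand comes from the unparameterized theory; see \cite{Yasui,KNY,IKT}. Our contribution is to use this idea in families, and to combine it with the observation that conjugates of a single reflection suffice.

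\section{Basic construction}\label{sec2}

From now on manifolds other than $X$ are smooth and oriented, and diffeomorphisms preserve orientation. We identify $H^2$ with $H_2$ on a closed $4$-manifold. The main theorem will follow from the next statement.

\begin{proposition}\label{A}
Let $Y$ be a closed, simply-connected, symplectic $4$-manifold with indefinite intersection form, with $b^+(Y)\equiv3\pmod 4$, and with canonical class $K\ne0$. Then $Z=Y\cs(\sss)$ has the property described in Theorem~\ref{main}.
\end{proposition}

Fix such a $Y$. We begin with the reflection. Regard $S^2$ as the unit sphere in $\R^3$, and let $\Delta\subset\sss$ be the diagonal. Choose a smooth function $\lambda:[-1,1]\to[0,\pi]$ that vanishes on $[-1,0]$ and equals $\pi$ near $1$. For $x\neq y$, let $R(x,y)$ be the result of rotating both $x$ and $y$ about the oriented axis $x-y$ through the angle $\lambda(x\cdot y)$. Near $\Delta$ this agrees with the isometry
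\[
\tau(x,y)=(-y,-x),
\]
so $R$ extends to a diffeomorphism of $\sss$. It is supported in the tubular neighborhood $\nu=\{x\cdot y\ge0\}$ of $\Delta$. Deforming $\lambda$ linearly to the constant $\pi$ gives an isotopy from $R$ to $\tau$.

Form $Z$ using a small ball outside $\nu$, and extend $R$ by the identity on $Y$. Fix a ball $D$ in the $Y$ summand, and let $\Diff(Z,D)$ be the group of diffeomorphisms fixing $D$ pointwise. Consider its normal subgroup
\[
\cT=\ker\big(\Diff(Z,D)\to\pi_0\Diff(Z\cs(\sss)),\quad\alpha\mapsto[\alpha\cs1]\big),
\]
where the sum is taken in $D$. Elements of $\cT$ act trivially on homology. On a closed, simply-connected $4$-manifold, a diffeomorphism acting trivially on homology is pseudoisotopic \cite{Kreck} and topologically isotopic \cite{Quinn,GGHKP} to the identity. So every element of $\cT$ has the three properties of Definition~\ref{d1}.

\begin{lemma}\label{stable}
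If $f\in\Diff(Z,D)$ fixes the class $[\Delta]$, then $fRf^{-1}R^{-1}\in\cT$.
\end{lemma}

\begin{proof}
We use the theorem of \cite{AKMRS}: in a simply-connected $4$-manifold, two closed oriented surfaces of the same genus, with simply-connected complements and the same non-characteristic homology class, become isotopic after one sum with $\sss$ away from both. A sphere $S^2\times\{\mathrm{pt}\}$ has square zero and meets $\Delta$ transversely in one point. Thus $[\Delta]$ is not characteristic and $Z\setminus\Delta$ is simply-connected, so the theorem applies to $\Delta$ and $f(\Delta)$.

Write $\hat f=f\cs1$ and $\hat R=R\cs1$. We obtain a diffeomorphism $h$ of $Z\cs(\sss)$, isotopic to the identity, such that $h\hat f$ preserves $\Delta$ and its orientation. Orientation-preserving diffeomorphisms of $S^2$ are isotopic to the identity, and maps $S^2\to SO(2)$ are null-homotopic. By uniqueness of tubular neighborhoods we may therefore choose $h$ so that $h\hat f$ is the identity on $\nu$. Then $h\hat f$ commutes with $\hat R$. Hence $\hat f\hat R\hat f^{-1}=h^{-1}\hat Rh$, which is isotopic to $\hat R$.
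\end{proof}

There are many such $f$. Since $Y$ is indefinite, every isometry of $H_2(Y\cs(\sss))$ is induced by a diffeomorphism, by Wall's theorem \cite{WallDiff}. After an isotopy that diffeomorphism lies in $\Diff(Z,D)$. The next lemma supplies the isometries. By the classification of indefinite unimodular forms \cite{MH}, we may write $H_2(Y)=H\oplus\Lambda$ with $H$ a hyperbolic plane and $\Lambda\ne0$.

\begin{lemma}\label{lattice}
If $v\in H_2(Y)$ is non-zero, then $|\varphi(K)\cdot v|$ is unbounded as $\varphi$ ranges over the isometries of $H_2(Y)$.
\end{lemma}

\begin{proof}
Take a basis of $H$ with $e_1^2=e_2^2=0$ and $e_1\cdot e_2=1$, ordered so that $K\notin\Z e_2$. For $x\in\Lambda$ the class $r_x=e_1+2x+(1-2x^2)e_2$ has square $2$. Thus $\varphi_x(w)=w-(w\cdot r_x)r_x$ is an isometry. If $w=ae_1+be_2+w'$ with $w'\in\Lambda$, then
\[
w\cdot r_x=a(1-2x^2)+2w'\cdot x+b.
\]
This polynomial in $x$ is non-zero if $w\ne0$, and non-constant if $w\notin\Z e_2$. Therefore
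\[
\varphi_x(K)\cdot v=K\cdot v-(K\cdot r_x)(v\cdot r_x)
\]
is a non-constant polynomial on $\Lambda$, and so is unbounded.
\end{proof}

\section{Distinguishing the surfaces}\label{sec3}

We recall the non-equivariant Bauer--Furuta invariant of a family \cite{BF,Szymik}. Let $V$ be a closed, simply-connected $4$-manifold with a characteristic element $c\in H^2(V)$. Let $E\to B$ be a smooth bundle with fiber $V$ whose monodromy fixes $c$. Our base $B$ will be a point, a circle or a pair of pants. Since $B$ has the homotopy type of a graph, the vertical tangent bundle has a spin$^c$ structure with first Chern class $c$ on the fibers, unique up to isomorphism.

A fiberwise metric determines the monopole map, whose zeros are the gauge-fixed solutions of the unperturbed Seiberg--Witten equations on the fibers. Finite-dimensional approximation turns it into a fiberwise pointed map of sphere bundles. This defines a stable cohomotopy class
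\[
\mu(E,c)\in\pi^0(B^\xi).
\]
Here $B^\xi$ is the Thom spectrum of the virtual bundle $\xi$ given by the Dirac index minus the bundle $H^+$ of self-dual harmonic forms. Its real rank is
\[
k=\tfrac14\big(c^2-\sigma(V)\big)-b^+(V).
\]
Over a point the invariant is an element $\mu(V,c)$ of the stable stem $\pi_k^s$. Recall that $\pi^s_{-1}=0$, and that $\pi_1^s$ and $\pi_2^s$ have order two, with generators the Hopf map $\eta$ and its square.

Call $c$ \emph{admissible} for $V$ if $k=1$. This says that $c$ comes from an almost complex structure. Write $E_\beta$ for the mapping torus of a diffeomorphism $\beta$. We use four facts.

\begin{enumerate}
\item[(F1)] The class $\mu(E,c)$ is independent of the metric, and is natural under isomorphism and restriction of families. It is unchanged by deformations of the non-linear part of the monopole map during which the zero set stays bounded. It vanishes if the zero set is empty. See \cite[\S2]{BF}, \cite[\S3]{Bauer} and \cite{Szymik}.

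\item[(F2)] The invariant of a fiberwise connected sum is the fiberwise smash product of the invariants of the summands. This is \cite[Theorem 1.1]{Bauer} over a point and \cite[Theorem 1.1]{Tomlin} for families. We need it only when one summand is a product family: if $\beta$ fixes $c$ and is the identity on a ball, then
\[
\mu(E_{\beta\cs1_M},c+c_M)=\mu(E_\beta,c)\cdot\mu(M,c_M).
\]

\item[(F3)] If $b^+(V)\equiv3\pmod4$ and $c$ is admissible, then $\mu(V,c)=SW(V,c)\,\eta$, where $SW$ is the ordinary Seiberg--Witten invariant \cite[Proposition 4.4]{Bauer}.

\item[(F4)] If $b^+(V)>1$, then $SW(V,c)\neq0$ for only finitely many $c$ \cite{Witten}. If $V$ is also symplectic, then its canonical class is admissible and has invariant $\pm1$ \cite{Taubes}.
\end{enumerate}

Suppose that $k\in\{0,1\}$ and that $B$ is homotopy equivalent to a wedge of $n$ circles. Then $B^\xi$ consists of one $k$-cell and $n$ cells of dimension $k+1$. Each of the latter is attached with degree $0$ or $\pm2$, according to whether $\xi$ is orientable along the circle. In the exact sequence
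\[
\pi^s_{k+1}\longrightarrow(\pi^s_{k+1})^n\longrightarrow\pi^0(B^\xi)\longrightarrow\pi^s_k
\]
the first map is therefore zero. The last map is restriction to a fiber. So
\begin{equation}\label{kernel}
\ker\big(\pi^0(B^\xi)\to\pi^s_k\big)=H^1(B;\pi^s_{k+1}).
\end{equation}
This identification is natural in $B$ and commutes with multiplication by $\eta$. It involves no orientation or framing, since a group of order two has no non-trivial automorphism.

Now return to $Z=Y\cs(\sss)$. Let $c$ be admissible for $Y$, and regard it as a class on $Z$. For $(Z,c)$ we have $k=0$. Moreover $\mu(Z,c)=0$ by (F2), because $\mu(\sss,0)\in\pi^s_{-1}$. For any diffeomorphism $\beta$ of $Z$ that fixes $c$, we may therefore use \eqref{kernel} to define $\Phi_c(\beta)\in\Z_2$ by
\[
\mu(E_\beta,c)=\Phi_c(\beta)\,\eta\ \in\ H^1(S^1;\pi^s_1)=\pi_1^s.
\]
It depends only on the isotopy class of $\beta$.

\begin{lemma}\label{inv}
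Let $c$ be admissible for $Y$.
\begin{enumerate}
\item $\Phi_c$ is a homomorphism on the group of diffeomorphisms fixing $c$.
\item If $f$ is a diffeomorphism preserving $H_2(Y)$, then $\Phi_{f_*c}(f\beta f^{-1})=\Phi_c(\beta)$.
\item $\Phi_c(R)\equiv SW(Y,c)\pmod 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the bundle over a pair of pants that restricts to $E_\beta$, $E_\gamma$ and $E_{\beta\gamma}$ on the boundary. By \eqref{kernel} its invariant is a first cohomology class with $\Z_2$ coefficients. The values of such a class on the three boundary circles sum to zero. For (2), the map $f$ induces an isomorphism of the two mapping tori.

For (3), first consider $R$ on $\sss$, with the class $0$. There $R$ is isotopic to the isometry $\tau$, so its mapping torus has a fiberwise metric of positive scalar curvature. Base the monopole map at the flat connection and write it as $\ell+Q$, with $\ell$ linear and $Q$ quadratic. By the Weitzenb\"ock formula, its only zero in each fiber is the origin, and the Dirac operator is invertible. So $\ell$ is injective with cokernel $H^+$. By rescaling, the origin is the only zero of $\ell+uQ$ for every $u\in[0,1]$. By (F1) the invariant is that of $\ell$, namely the fiberwise inclusion $S^0\to S^{H^+}$ given by the zero section.

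Since $\tau_*[\Delta]=-[\Delta]$, the line bundle $H^+$ is the M\"obius bundle. Deform the zero section to a section with one transverse zero, and push it to infinity outside an interval around that zero. This shows that the invariant is represented by a map of degree $\pm1$ on the top cell. By (F2), summing with $Y$ multiplies this class by $\mu(Y,c)$, which is $SW(Y,c)\,\eta$ by (F3).
\end{proof}

\begin{proposition}\label{adj}
Suppose that $\Phi_c(\beta)=1$. If a closed, connected, oriented surface $\Sigma\subset Z$ is isotopic to $\beta(\Sigma)$ as an oriented submanifold, then
\[
|c\cdot\Sigma|+\Sigma\cdot\Sigma\le2g(\Sigma).
\]
\end{proposition}

\begin{proof}
Orient $\Sigma$ so that $c\cdot\Sigma\ge0$. After an isotopy, $\beta$ preserves $\Sigma$ and its orientation. After a further isotopy through diffeomorphisms of the pair $(Z,\Sigma)$, it is the identity on a small ball centered on $\Sigma$.

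\smallskip
\emph{Step 1: make the square zero.}
Choose $h\ge2$ so that $m=\Sigma\cdot\Sigma+2h-2\ge0$. In an elliptic K3 surface, resolve the union of a section and $h$ fibers. The result is a connected surface of genus $h$ and square $2h-2$. Blowing up $m$ of its points gives a surface $F$ in $M=K3\cs m\cptwobar$ with
\[
g(F)=h,\qquad F\cdot F=-\Sigma\cdot\Sigma,\qquad K_M\cdot F=m,
\]
where $K_M$ is the canonical class. As $b^+(M)=3$, facts (F3) and (F4) give $\mu(M,K_M)=\eta$. Using the small ball, form
\[
(V,\Sigma')=(Z,\Sigma)\cs(M,F),\qquad\beta'=\beta\cs1_M,\qquad c'=c+K_M.
\]
The surface $\Sigma'$ has square zero and genus at least two, and $\beta'$ preserves it. By (F2) and \eqref{kernel},
\[
\mu(E_{\beta'},c')=\eta^2\ne0\quad\text{in }H^1(S^1;\pi^s_2).
\]
So for every fiberwise metric on $E_{\beta'}$, some fiber carries a solution of the Seiberg--Witten equations.

\smallskip
\emph{Step 2: stretch the neck.}
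The fibers $V_t$ of $E_{\beta'}$ contain a smooth family of copies $\Sigma_t$ of $\Sigma'$, for $t\in S^1$. Let $P_t\to\Sigma_t$ be the circle bundles bounding a family of tubular neighborhoods. Uniformizing any family of metrics gives a family of hyperbolic metrics on the $\Sigma_t$. Each $P_t$ has degree zero, so its flat connections form a non-empty affine space. A partition of unity on $S^1$ then gives a family of flat connection forms $\theta_t$. Normalize them to have integral one on the circle fibers.

Add $\theta_t^2$ to the hyperbolic metric. The resulting metric on $P_t$ is locally that of $\mathbb H^2\times\R$. It has scalar curvature $-2$ and volume
\[
a=2\pi\big(2g(\Sigma')-2\big).
\]
Choose a fiberwise metric on $E_{\beta'}$ that is a product with this metric near each $P_t$, and insert cylinders $[0,L]\times P_t$. The scalar curvature $s$ satisfies $\int_{V_t}s^2\le4aL+C$, with $C$ independent of $t$ and $L$.

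For each $L$, Step 1 gives a solution on some $V_t$. Let $\omega$ be $i$ times the curvature of its connection on the determinant line. This is a closed real $2$-form representing $2\pi c'$. The Weitzenb\"ock formula gives the standard bound $\|\omega^+\|^2\le\frac18\int s^2$ in the $L^2$ norm \cite{Witten}. Hence
\[
\|\omega\|^2=2\|\omega^+\|^2-4\pi^2(c')^2\le aL+C',
\]
with $C'$ independent of $t$ and $L$.

The restriction of $c'$ to $P_t$ is pulled back from $\Sigma_t$, and $\theta_t$ is closed. So the integral of $\omega\wedge\theta_t$ over every slice $\{r\}\times P_t$, suitably oriented, equals $2\pi\,c'\cdot\Sigma'$. The form $dr\wedge\theta_t$ has pointwise norm one, and the Cauchy--Schwarz inequality gives
\[
2\pi L\,|c'\cdot\Sigma'|=\Big|\int_{[0,L]\times P_t}\omega\wedge dr\wedge\theta_t\Big|\le\sqrt{(aL+C')\,aL}.
\]
Dividing by $2\pi L$ and letting $L\to\infty$, we get $|c'\cdot\Sigma'|\le2g(\Sigma')-2$. This says $c\cdot\Sigma+m\le2g(\Sigma)+2h-2$, which is the claim.
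\end{proof}

\section{The main theorem}

\begin{proof}[Proof of Proposition~\ref{A}]
Choose a component of $j_0(\Sigma)$ whose class $v$ is non-zero, and let $g_0$ be its genus. We may assume that $v$ has non-zero projection to $H_2(Y)$. Otherwise, take $\zeta\in\Diff(Z,D)$ exchanging $H_2(\sss)$ with $H\subset H_2(Y)$, carry out the construction below for $\zeta\circ j_0$, and apply $\zeta^{-1}$. This is harmless because $\cT$ is normal.

Let $\cB$ be the set of admissible classes of $Y$ with odd Seiberg--Witten invariant. By (F4) it is finite and contains $K$. Put $\varphi_0=1$. By Lemma~\ref{lattice} we can choose isometries $\varphi_1,\varphi_2,\dots$ of $H_2(Y)$ in turn so that $c_p=\varphi_p(K)$ satisfies
\begin{equation}\label{choice}
|c_p\cdot v|+v\cdot v>2(g_0+p)\qquad\text{and}\qquad c_p\notin\bigcup_{q<p}\varphi_q(\cB).
\end{equation}
Indeed, the second condition excludes only finitely many classes. Let $f_p\in\Diff(Z,D)$ induce $\varphi_p$ on $H_2(Y)$ and the identity on $H_2(\sss)$, with $f_0=1$. Set
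\[
R_p=f_pRf_p^{-1},\qquad j_p=R_pR^{-1}\circ j_0.
\]
Internal stabilization commutes with diffeomorphisms, so we may take $j_p^{gT}=R_pR^{-1}\circ j_0^{gT}$.

Fix $q<p$ and $g\le p$. Then $j_p^{gT}=\alpha\circ j_q^{gT}$, where
\[
\alpha=(R_pR^{-1})(R_qR^{-1})^{-1}=R_pR_q^{-1}.
\]
By Lemma~\ref{stable}, $\alpha\in\cT$. Both $R_p$ and $R_q$ act as the identity on $H_2(Y)$, so Lemma~\ref{inv} and \eqref{choice} give
\[
\Phi_{c_p}(\alpha)=\Phi_{c_p}(R_p)+\Phi_{c_p}(R_q)\equiv SW(Y,K)+SW(Y,\varphi_q^{-1}c_p)\equiv1\pmod2.
\]
In the image of $j_q^{gT}$, the chosen component has class $v$ and genus at most $g_0+p$. If $j_p^{gT}$ and $j_q^{gT}$ were isotopic, this component would be isotopic to its image under $\alpha$. Proposition~\ref{adj} would give $|c_p\cdot v|+v\cdot v\le2(g_0+p)$, contrary to \eqref{choice}. So the pair is subtly knotted.
\end{proof}

It remains to choose $Y$. We quote Park's geography theorem \cite{Park} in the form proved by Hanke, Kotschick and Wehrheim. For a closed, simply-connected symplectic $4$-manifold put $\chi=(b^++1)/2$, so that $c_1^2=8\chi+\sigma$.

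\begin{theorem}[{\cite[Theorem 5]{HKW}}]\label{geog}
For some line of slope greater than $8$, each lattice point $(x,y)$ of the first quadrant that lies below the line and has $y\equiv8x\pmod{16}$ equals $(\chi,c_1^2)$ for a closed, simply-connected, spin, symplectic $4$-manifold $Y_0$. One can choose $Y_0$ so that $Y_0\cs(\sss)$ is diffeomorphic to a sum of copies of $\sss$ and of a suitably oriented K3 surface.
\end{theorem}

The last sentence is needed only for Corollary~\ref{smooth}.

\begin{proof}[Proof of Theorem~\ref{main}]
Orient $X$. If its intersection form is even, put $\sigma_0=\sigma(X)$. This is a multiple of $16$, by Rokhlin's theorem applied to a smooth stabilization of $X$. If the form is odd, let $\sigma_0$ be any multiple of $16$ greater than $\sigma(X)$.

For every large even $\chi$, Theorem~\ref{geog} realizes the point $(\chi,8\chi+\sigma_0)$ by a manifold $Y_0$ of signature $\sigma_0$. Let $Y$ be the blow-up of $Y_0$ at $\sigma_0-\sigma(X)$ points. Its form has the signature and parity of that of $X$, and $b^+(Y)=2\chi-1\equiv3\pmod4$. For large $\chi$ the form is indefinite and $K^2=8\chi+\sigma(X)>0$. So Proposition~\ref{A} applies to $Z=Y\cs(\sss)$.

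Put $N=2\chi-b^+(X)$. For large $\chi$ the manifold $X\cs N(\sss)$ is smoothable. Its form is indefinite, with the same rank, signature and parity as that of $Z$. The two forms are therefore isomorphic \cite{MH}, and the manifolds are homeomorphic by Freedman's theorem \cite{Freedman}.
\end{proof}

\begin{remark}
Proposition~\ref{adj} does not involve parameterizations. For connected $\Sigma$, the proof therefore shows that even the images of $j_p^{gT}$ and $j_q^{gT}$ are not isotopic. An isotopy between them could not reverse orientation, since $v\ne-v$.
\end{remark}

\section{Extensions}

\begin{proof}[Proof of Corollary~\ref{smooth}]
Choose $Y_0$ as in the last sentence of Theorem~\ref{geog}. Then $Z\cong W\cs n(\sss)$, where $W$ is the sum of $|\sigma_0|/16$ suitably oriented K3 surfaces and $\sigma_0-\sigma(X)$ copies of $\cptwobar$. The manifold $W$ does not depend on $\chi$, while $n$ tends to infinity with $\chi$. Closed, simply-connected, smooth $4$-manifolds with the same signature and parity become diffeomorphic after summing each with suitably many copies of $\sss$ \cite{WallStable}. Applying this to $W$ and $X$ gives $Z\cong X\cs N(\sss)$ for large $\chi$.

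For the K3 surface, let $Y$ be its logarithmic transform of multiplicity three. This is a simply-connected, spin K\"ahler surface with $b^+=3$ and $b^-=19$. Its canonical class is twice the multiple fiber, so Proposition~\ref{A} applies. Finally, $Y\cs(\sss)\cong K3\cs(\sss)$ by \cite{Gompf}.
\end{proof}

\end{document}
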